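\documentclass[envcountsame]{llncs}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\two}{\mathbf{2}}
\newcommand{\Prop}{\mathsf{Prop}}
\newcommand{\Lift}{\mathsf{Lift}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\Dom}{\mathsf{Dom}}
\newcommand{\DQ}[1]{\mathrm{D}(#1)/{\sim}}
\newcommand{\Si}{\mathcal{S}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\sml}{\mathsf{small}}
\newcommand{\mdl}{\mathsf{modal}}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title{Partiality Without Choice}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subtitle{The Partiality Monad Cannot Be Built from\\ Quotients and Inductive Types}
\institute{}
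\maketitle

\begin{abstract}
Altenkirch, Danielsson and Kraus defined a partiality monad as a quotient
inductive-inductive type. They showed that countable choice makes it
equivalent to the quotient of the delay monad by weak bisimilarity.
We determine the exact hypothesis of this theorem, and how badly the theorem
can fail without it. Even if the quotient is a monad, the number of times
that one has to add least upper bounds to reach the partiality monad can be
any ordinal.

We then show that no other construction can take the place of the quotient.
Univalent type theory with W-types and pushouts, and hence with quotients and
coinductive types, does not prove that a free pointed $\omega$-cpo on one
generator exists, in any of its universes. The model that shows this uses a
weakly compact cardinal.
\end{abstract}

\section{Introduction}

A program that may fail to terminate can be represented in type theory using
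Capretta's delay monad $\mathrm D$~\cite{capretta}. To forget running times
one passes to the quotient $\DQ A$ by weak bisimilarity, and Chapman, Uustalu
and Veltri used countable choice to make this quotient a monad~\cite{cuv}.
Altenkirch, Danielsson and Kraus avoided choice by introducing the free pointed
$\omega$-cpo $A_\bot$ as a quotient inductive-inductive type
(QIIT)~\cite{adk}. Their main theorem says that countable choice makes
$\DQ A$ and $A_\bot$ equivalent. With choice, then, the QIIT is redundant.

Some assumption is known to be needed. Escard\'o and Knapp identified $\DQ A$
with the type of partial elements whose domain is semidecidable. They proved
that the corresponding partial functions compose exactly if a weak choice
principle holds~\cite{ek,knapp}, and Swan showed that univalent type theory
does not prove this principle~\cite{swan}. Semidecidable propositions have been
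compared with the elements of $\one_\bot$ by Escard\'o~\cite{typetopology} and,
recently, by de Jong et al.~\cite{brouwer}.

These results suggest two questions. Is the failure of composition the only
difference between the two constructions? And, if the quotient does not work,
could a more elaborate combination of quotients, inductive types, coinductive
types and universes define $A_\bot$? We answer both questions in the negative.

For the second question the closest earlier result is due to Lumsdaine and
Shulman~\cite[Sect.~9]{ls}. Building on work of Blass~\cite{blass}, and
assuming the consistency of large cardinals, they gave a higher inductive type
whose existence is not provable in ZF. This approach cannot apply to $A_\bot$,
which is just $A+\one$ if excluded middle holds. Nor can one use a topos with
its usual universes, because $A_\bot$ is definable
impredicatively~\cite{bfs,typetopology}. Other known constructions of
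$A_\bot$, or of infinitary quotient inductive types in general, start from
another recursive higher inductive type~\cite{cuv} or from the choice principle
WISC~\cite{fps}. As far as we know, it has not been shown before that the
partiality monad requires any such addition.

Sect.~\ref{sec:background} fixes the setting. In Sect.~\ref{sec:agree} we show
that the conclusion of the equivalence theorem holds exactly if semidecidable
propositions are closed under countable joins, and that this already follows
from the existence of any injection $\one_\bot\to\DQ\one$. In
Sect.~\ref{sec:distance} we construct, for every ordinal $\alpha$, a sheaf
model in which the quotient is a monad and the generation of $\one_\bot$ takes
exactly $\alpha$ steps; the quotient is the result of the first step. In
Sect.~\ref{sec:undefinable} we equip a model of the same kind with new
universes and obtain our main result, Theorem~\ref{thm:main}, which says that
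the partiality monad is not definable. Sect.~\ref{sec:discussion} lists what
remains open.

\subsubsection*{Metatheory.}
Models are constructed in ZFC. To interpret universes we assume that there are
unboundedly many inaccessible cardinals. In Sect.~\ref{sec:undefinable}, and
only there, we also assume a weakly compact cardinal. The proofs have not been
formalised.

\section{Background: Type Theory and Its Sheaf Models}\label{sec:background}

\subsection{The Type Theory}

Let $\T$ be intensional Martin-L\"of type theory with the \emph{basic type
formers} $\Pi$, $\Sigma$, $=$, $\zero$, $\one$, $+$ and $\N$, function
extensionality, and univalent universes $\UU_0,\UU_1,\ldots$ closed under the
basic type formers. The universes are in the style of Tarski: $\UU_{i+1}$ has
codes for $\UU_i$ and for the types in $\UU_i$, and no judgmental equations
between codes are imposed. Furthermore every universe is closed under W-types
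and pushouts. These eliminate into all universes and have propositional
computation rules.

In $\T$ one can construct propositional truncations and set
quotients~\cite{rijke}, as well as M-types~\cite{acs}, and thus $\DQ A$. We
write $\exists$ and $\vee$ for the truncated connectives, and $\top$ for the
true proposition.

\subsection{The Two Constructions}

A \emph{partiality algebra} over a set $A$ is a partially ordered set
$(Z,\sqsubseteq)$ with a least element $\bot$, least upper bounds $\bigsqcup s$
of increasing sequences $s:\N\to Z$, and a function $\eta:A\to Z$. Morphisms
are monotone maps that preserve $\bot$, $\bigsqcup$ and $\eta$. The QIIT
$A_\bot$ is a partiality algebra in the universe of $A$ that has a unique
morphism to every partiality algebra over $A$, in any universe. We need the
following results of Altenkirch et al.~\cite[Sect.~3]{adk}:
\begin{itemize}
\item \emph{Partiality induction:} a property that holds for $\bot$ and all
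$\eta(a)$, and is preserved by $\bigsqcup$, holds throughout $A_\bot$.
\item \emph{Flatness:} $\eta$ is injective, $\eta(a)\neq\bot$, and
$\eta(a)\sqsubseteq y$ implies $\eta(a)=y$. Moreover
$\eta(a)\sqsubseteq\bigsqcup s$ implies $\exists n.\,\eta(a)\sqsubseteq s_n$.
\end{itemize}

The type $\mathrm D(A)$ is coinductive, with constructors
$\mathsf{now}:A\to\mathrm D(A)$ and
$\mathsf{later}:\mathrm D(A)\to\mathrm D(A)$. We write $d\downarrow a$ if
$d=\mathsf{later}^n(\mathsf{now}(a))$ for some $n$, and $d\le d'$ if
$d\downarrow a$ implies $d'\downarrow a$ for all $a$. Weak bisimilarity $\sim$
is the equivalence relation of this preorder, so $\DQ A$ is partially ordered.
The \emph{comparison map}
\[ c_A:\DQ A\to A_\bot \]
takes the class of $d$ to $\bigsqcup s$, where $s_n$ is $\eta(a)$ if $d$
returns $a$ within $n$ steps, and $\bot$ otherwise. The main theorem
of~\cite{adk} says that $c_A$ is an equivalence if countable choice holds.

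\subsection{Sheaf Models}

By a \emph{sheaf} on a topological space $X$ we mean a hypercomplete sheaf of
$\infty$-groupoids. Sheaves form an $\infty$-topos whose sets are the ordinary
sheaves of sets. The stalk functors $F\mapsto F_x$ preserve finite limits and
all colimits, and jointly detect equivalences~\cite[Sect.~6.5]{lurie}.

Shulman proved that every Grothendieck $\infty$-topos can be presented by a
model of type theory with the basic type formers, function extensionality,
W-types and pushouts~\cite{shulman}. Every sufficiently large inaccessible
$\mu$ gives a univalent universe in this model, which classifies the
$\mu$-small families and is closed under the basic type formers. Propositional
resizing holds. We fix an increasing sequence $\VV_0,\VV_1,\ldots$ of such
universes. W-types and pushouts of $\mu$-small families are $\mu$-small, so the
$\VV_i$ contain them up to equivalence. This suffices for propositional
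computation rules, so we have a model of $\T$.

We use the usual Kripke--Joyal semantics. Propositions over an open set $V$
are the open subsets of $V$, and they form a type $\Prop$ in $\VV_0$. A
universal statement holds if it holds for all local sections. A property of
sheaves on open sets that is invariant under equivalence, stable under
restriction and local with respect to open covers determines a subobject of
$\VV_i$, and so a predicate $\VV_i\to\Prop$ in the model.

\section{When the Two Constructions Agree}\label{sec:agree}

We first reduce the comparison to a question about propositions. The lemmas in
this section are essentially known~\cite{cuv,ek,typetopology}; we include the
short proofs.

\subsection{Partial Elements}

A \emph{partial element} of a set $A$ is an element of
$\Lift(A):\equiv\Sigma_{P:\Prop}(P\to A)$, and its \emph{domain} is the first
component. Ordered by extension, $\Lift(A)$ is a partiality algebra in which the
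domain of $\bigsqcup s$ is the join of the domains of the $s_n$. For
$b:\N\to\two$ let $\langle b\rangle:\equiv\exists n.\,b_n=1$. A proposition $P$
is \emph{semidecidable} if $\exists b.\,(P\leftrightarrow\langle b\rangle)$.

\begin{lemma}\label{lem:embed}
The map $e:A_\bot\to\Lift(A)$ given by
$e(x):\equiv(\Sigma_{a:A}\,x=\eta(a),\mathsf{fst})$ is a morphism of partiality
algebras and an order embedding. The map $e\circ c_A$ is an order embedding
whose image consists of the partial elements with semidecidable domain.
\end{lemma}
\begin{proof}
Flatness shows that $e$ is well defined and a morphism. We prove that
$e(x)\sqsubseteq e(y)$ implies $x\sqsubseteq y$ by partiality induction on $x$.
The case $\bot$ is trivial, and in the case $\eta(a)$ we get $y=\eta(a)$. If
$x=\bigsqcup s$, then $e(s_n)\sqsubseteq e(y)$ for all $n$, so
$s_n\sqsubseteq y$ for all $n$.

The partial element $e(c_A[d])$ has the value $a$ exactly if $d\downarrow a$.
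Thus $e\circ c_A$ is an order embedding, and the domains of its values are
semidecidable. Conversely, $(\langle b\rangle,u)$ is the image of the
computation that searches $b$ for a $1$ and then applies $u$. \qed
\end{proof}

The operator $\Lift$ is a monad, whose multiplication forms dependent sums of
domains. It follows that $\DQ{-}$ inherits a monad structure if the
\emph{dominance axiom} holds~\cite{ek}:
\begin{quote}
$\Dom$: if $P$ is semidecidable, and $P'(p)$ is semidecidable for every $p:P$,
then $\Sigma_{p:P}P'(p)$ is semidecidable.
\end{quote}

\subsection{A Characterisation of the Equivalence}

The next theorem is proved in $\T$ extended with the QIIT. That condition
(\ref{it:join}) suffices is folklore. Condition (\ref{it:inj}) shows that
nothing is gained by replacing $c_A$ with another map. In condition
(\ref{it:choice}) every factor is merely inhabited, so this is the instance of
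countable choice that the equivalence theorem needs.

\begin{theorem}\label{thm:exact}
The following statements are equivalent.
\begin{enumerate}
\item\label{it:equiv} The map $c_A$ is an equivalence for every set $A$.
\item\label{it:inj} There is an injection $\one_\bot\to\DQ\one$.
\item\label{it:bound} For every set $A$, every increasing sequence in $\DQ A$
has an upper bound.
\item\label{it:join} Semidecidable propositions are closed under countable joins.
\item\label{it:choice} For all semidecidable $P_0,P_1,\ldots$, with join $P$,
the type
$\Pi_{n:\N}\Sigma_{b:\N\to\two}(P_n\to\langle b\rangle)\times(\langle b\rangle\to P)$
is merely inhabited.
\end{enumerate}
\end{theorem}
\begin{proof}
Semidecidable propositions are closed under finite joins, so in
(\ref{it:join}) it is enough to consider increasing sequences. We use
Lemma~\ref{lem:embed} throughout.

Assume (\ref{it:join}). By partiality induction every $e(x)$ has a
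semidecidable domain, which gives (\ref{it:equiv}) and hence (\ref{it:inj}).
Least upper bounds in $\Lift(A)$ give (\ref{it:bound}). For (\ref{it:choice})
we use a single witness for $P$ in all factors.

Given (\ref{it:choice}), interleaving the chosen sequences yields a witness for
$P$, so (\ref{it:join}) holds. Given (\ref{it:bound}) and an increasing sequence
$P_n$ with join $P$, take $A:\equiv P$. The $P_n$ form an increasing sequence of
partial elements of $A$. The domain of an upper bound implies $P$ and is implied
by every $P_n$. It is therefore $P$, and again (\ref{it:join}) holds.

Finally assume (\ref{it:inj}). We can regard $\one_\bot$ as a set $K$ of
propositions that contains the semidecidable ones and is closed under joins of
increasing sequences. We have an injection $f:K\to K$ with semidecidable values,
and it suffices to show that $f$ is surjective. We use the argument of Higgs's
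involution theorem (see~\cite{johnstone}). Observe that
\[ f(P)=\top\quad\text{implies}\quad P=f(\top). \]
Indeed, under this hypothesis $P$ gives $f(\top)=f(P)=\top$, while $f(\top)$
gives $f(\top)=f(P)$ and hence $P=\top$. Now, if $f(P)$ holds, then
$f^3(P)=f^2(\top)=f(P)$ holds. If $f^3(P)$ holds, then the observation gives
$f^2(P)=f(\top)$, so $f(P)$ holds. Thus $f^3=f$, and by injectivity $f^2$ is
the identity. \qed
\end{proof}

These conditions are strictly weaker than countable choice. In sheaves on the
open unit interval countable choice fails~\cite{cmr}, but every semidecidable
proposition is decidable because the space is locally connected. This
implies~(\ref{it:join}).

\subsection{The Stages of the Partiality Monad}\label{sec:stages}

With propositional resizing we can form the least set $\Si\subseteq\Prop$ that
contains $\zero$ and $\top$ and is closed under joins of increasing sequences.

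\begin{lemma}\label{lem:resizing}
Under propositional resizing, $\Sigma_{P:\Si}(P\to A)$ is an initial partiality
algebra over $A$. In particular, the QIIT exists in every sheaf model, and there
$\one_\bot\simeq\Si$.
\end{lemma}
\begin{proof}
The type is a subalgebra of $\Lift(A)$. Let $Z$ be any partiality algebra.
Consider the propositions $P$ such that, for all $u:P\to A$, the family
$(\eta(u(p)))_{p:P}$ has a least upper bound in $Z$. They include $\zero$ and
$\top$. They are closed under joins of increasing sequences, because the least
upper bounds for the terms are unique and form an increasing sequence in $Z$.
Hence they include $\Si$. Sending $(P,u)$ to this least upper bound is monotone
and preserves $\bot$, $\eta$ and $\bigsqcup$. The same induction on $P$ shows
that any two morphisms agree on all $(P,u)$. \qed
\end{proof}

In a sheaf model we can build $\Si$ from below. Define subsheaves
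$\Si_\beta\subseteq\Prop$ by recursion on the external ordinal $\beta$. For open
sets $U\subseteq V$:
\begin{itemize}
\item $U\in\Si_0(V)$ if $U$ is closed in $V$.
\item $U\in\Si_{\beta+1}(V)$ if $V$ is covered by open sets $V'$ for which
$U\cap V'$ is the union of an increasing sequence in $\Si_\beta(V')$.
\item For a limit $\beta$, $U\in\Si_\beta(V)$ if $V$ is covered by open sets
$V'$ for which $U\cap V'\in\Si_\gamma(V')$ for some $\gamma<\beta$.
\end{itemize}
Internally, $\Si_0$ consists of the decidable propositions, and $\Si_{\beta+1}$
of the joins of increasing sequences in $\Si_\beta$. In particular $\Si_1$
consists of the semidecidable propositions, so $\Si_1\simeq\DQ\one$. The chain
increases and must become constant, and its final value is $\Si$. We call the
least $\alpha$ with $\Si_\alpha=\Si$ the \emph{closure ordinal} of the space.
The conditions of Theorem~\ref{thm:exact} hold in the model exactly if the
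closure ordinal is at most~$1$.

\section{The Distance Between the Two Constructions}\label{sec:distance}

The operation $\bigsqcup$ has countable arity, so one might expect closure
ordinals to be at most $\omega_1$. We show that they are unrestricted, even in
the presence of $\Dom$. First we define the spaces and check that they satisfy
$\Dom$. Then we prove matching upper and lower bounds.

\subsection{A Family of Spaces}

Fix a set $I$ of cardinality $\aleph_1$. Let $\Phi$ be the set of filters on $I$
that have a base $C_0\supseteq C_1\supseteq\cdots$ of uncountable sets with
empty intersection. Every uncountable subset of $I$ belongs to a filter in
$\Phi$: split it into an infinite sequence of uncountable pieces and take the
unions of the tails.

\begin{definition}
Let $L$ be a set of \emph{levels} with a transitive relation $\prec$, not
necessarily irreflexive. The space $X_L$ has the points
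$I\sqcup\{g\}\sqcup(L\times\Phi)$. For $(l,\F)\in L\times\Phi$ and $C\in\F$ let
\[
N(l,\F,C)=\{(l,\F)\}\cup\{g\}\cup C\cup\{(m,\G)\mid m\prec l,\ C\in\G\}.
\]
A set is open if, whenever it contains $(l,\F)$, it includes $N(l,\F,C)$ for
some $C\in\F$.
\end{definition}
By transitivity the sets $N(l,\F,C)$ are open, so they form a neighbourhood base
at $(l,\F)$. We call the elements of $L\times\Phi$ \emph{limit points}; the other
points are isolated. Note that an open set either contains $g$ or is a subset
of~$I$.

\begin{lemma}\label{lem:dichotomy}
If $U\in\Si(V)$, then $U\subseteq I$ or $U$ is closed in $V$.
\end{lemma}
\begin{proof}
Consider the following property of $U$: for every limit point $x\in V$, we have
$x\in U$ exactly if $g\in U$. Every neighbourhood of a limit point contains $g$.
Hence the property holds if $U$ and $V\setminus U$ are both open, and it can be
checked on an open cover of $V$. It is also preserved by unions. By induction it
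holds for all $U\in\Si_\beta(V)$. Now, if $g\notin U$, then $U\subseteq I$. If
$g\in U$, then $V\setminus U$ is a subset of $I$, and so it is open. \qed
\end{proof}

\begin{corollary}\label{cor:dom}
The axiom $\Dom$ holds in sheaves on $X_L$.
\end{corollary}
\begin{proof}
Given $P\in\Si_1(V)$ and $P'\in\Si_1(P)$ we have to show $P'\in\Si_1(V)$. If $P$
is closed in $V$, then we check this on the cover $\{P,V\setminus P\}$. Otherwise
$P\subseteq I$. Working locally, we can write $P$ as an increasing union of open
sets $P_k$ that are closed in $V$. The set $P_k\setminus P'\subseteq I$ is open,
so $P'\cap P_k$ is closed in $V$, and $P'$ is the union of these sets. \qed
\end{proof}

\subsection{Every Ordinal Is a Closure Ordinal}

For an ordinal $\alpha$ let $X_\alpha$ be the space whose levels are the
ordinals below $\alpha$, with $\prec$ the strict order. If $\beta<\alpha$, then
$X_\beta$ is an open subspace of $X_\alpha$.

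\begin{lemma}\label{lem:upper}
If $V\subseteq X_\alpha$ is open and $B\subseteq V\cap I$, then
$B\in\Si_\alpha(V)$.
\end{lemma}
\begin{proof}
We use induction on $\alpha$. The claim is local, and it is trivial at isolated
points. Let $x=(\beta,\F)\in V$. Choose a base $(C_k)$ of $\F$ as above such
that $N=N(\beta,\F,C_0)\subseteq V$, and let $B_k=(B\cap C_0)\setminus C_k$.
The set $N\setminus\{x\}$ is open in $X_\beta$, so
$B_k\in\Si_\beta(N\setminus\{x\})$ by the inductive hypothesis. Furthermore
$B_k$ is disjoint from the neighbourhood $N(\beta,\F,C_k)$ of $x$. Thus
$B_k\in\Si_\beta(N)$. The $B_k$ increase and have the union $B\cap N$, which
therefore lies in $\Si_{\beta+1}(N)\subseteq\Si_\alpha(N)$. \qed
\end{proof}

We state the lower bound for arbitrary $L$. By recursion on $\beta$, say that a
level $l$ has \emph{height at least} $\beta$ if for every $\gamma<\beta$ there
is an $m\prec l$ of height at least $\gamma$. An ordinal level $\beta$ has height
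at least $\beta$. A level with $l\prec l$ has height at least $\beta$ for
every~$\beta$.

\begin{lemma}\label{lem:lower}
Let $V\subseteq X_L$ be open, let $x=(l,\F)\in V$, and let $C\in\F$ be a subset
of $V$. If $l$ has height at least $\beta$, then $C\notin\Si_\beta(V)$.
\end{lemma}
\begin{proof}
We use induction on $\beta$, for all $V$, $x$ and $C$ at once. Every
neighbourhood of $x$ meets $C$, so $C$ is not closed in $V$. This settles the
case $\beta=0$.

If $\beta$ is a limit and $C\in\Si_\beta(V)$, then $C\cap V'\in\Si_\gamma(V')$
for some $\gamma<\beta$ and some open $V'\ni x$. Since $C\cap V'\in\F$, this
contradicts the inductive hypothesis.

Assume that $\beta=\gamma+1$ and $C\in\Si_\beta(V)$. Then there is a
neighbourhood $N=N(l,\F,C')\subseteq V$ with $C'\subseteq C$ such that
$C\cap N=C'$ is a countable union of members of $\Si_\gamma(N)$. One of these,
say $B$, is uncountable. Choose $\G\in\Phi$ with $B\in\G$, and $m\prec l$ of
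height at least $\gamma$. We have $C'\in\G$, so $(m,\G)\in N$. The inductive
hypothesis at this point gives $B\notin\Si_\gamma(N)$, a contradiction. \qed
\end{proof}

\begin{theorem}\label{thm:ordinals}
For every ordinal $\alpha$, the space $X_\alpha$ has closure ordinal $\alpha$,
and in sheaves on $X_\alpha$ the quotient $\DQ{-}$ is a monad. In particular,
$\T$ with the QIIT, propositional resizing and $\Dom$ does not prove that there
is an injection $\one_\bot\to\DQ\one$.
\end{theorem}
\begin{proof}
Lemmas~\ref{lem:dichotomy} and~\ref{lem:upper} give $\Si=\Si_\alpha$. For
$\beta<\alpha$ the open set $I$ lies in $\Si(X_\alpha)$ by
Lemma~\ref{lem:upper}, but not in $\Si_\beta(X_\alpha)$ by
Lemma~\ref{lem:lower}. The monad structure comes from Corollary~\ref{cor:dom}.
For the last claim take $\alpha=2$ and apply Lemma~\ref{lem:resizing} and
Theorem~\ref{thm:exact}. \qed
\end{proof}

\section{The Partiality Monad Is Not Definable}\label{sec:undefinable}

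Theorem~\ref{thm:ordinals} rules out an iteration of fixed length. It does not
rule out, say, an iteration along a W-type. To exclude all constructions we add
levels that are not well-founded. Lemma~\ref{lem:lower} shows that $\Si$ detects
such levels. We will show that the type formers of $\T$ do not, and then collect
the types that do not detect them into universes.

Let $\Lambda$ be a weakly compact cardinal. This means that $\Lambda$ is
inaccessible and has the \emph{tree property}: every tree of height $\Lambda$
whose levels have size less than $\Lambda$ has a cofinal branch. There are
unboundedly many inaccessibles below such a cardinal~\cite{jech}.

Take $L=\Lambda\cup\{\infty,\infty'\}$. The relation $\prec$ is the strict order
on $\Lambda$, extended by
\[
\alpha\prec\infty,\quad\alpha\prec\infty',\quad
\infty\prec\infty,\quad\infty\prec\infty',\quad\infty'\prec\infty'
\qquad(\alpha<\Lambda).
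\]
In this section we work with sheaves on $X=X_L$. The spaces $X_\alpha$ with
$\alpha<\Lambda$ are open in $X$ and have fewer than $\Lambda$ points. We also
use the open sets
\[ Q=X_\Lambda\qquad\text{and}\qquad R=Q\cup(\{\infty\}\times\Phi), \]
which we regard as propositions in the model.

\subsection{Modal Types and Small Types}

A type $A$ is \emph{modal}, written $\mdl(A)$, if the canonical map
$A\to A^Q$ is an equivalence. Externally $A^Q(V)=A(V\cap Q)$. This is the open
modality given by $Q$. Modal types contain $\one$ and are closed under $\Sigma$
and identity types, a dependent product of modal types over any type is modal,
and the type of modal types in a univalent universe is modal~\cite{rss}. If $Q$
holds, then every type is modal.

\begin{lemma}\label{lem:notmodal}
The sheaf $\Si$ is not modal on any neighbourhood of a point $(\infty,\F)$.
\end{lemma}
\begin{proof}
Otherwise the restriction map $\Si(N)\to\Si(N\cap Q)$ is a bijection for some
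$N=N(\infty,\F,C)$. Lemma~\ref{lem:upper} gives $C\in\Si(N\cap Q)$, so there is a
$U\in\Si(N)$ with $U\cap Q=C$. The open set $U$ does not contain $g$, so
$U\subseteq I$ and $U=C$. Since $\infty\prec\infty$, this contradicts
Lemma~\ref{lem:lower}. \qed
\end{proof}

Modal types need not be closed under quotients, so we also impose a bound on
size. The bound has to grow with the level, in order that each universe fits
into the next. For every $\alpha<\Lambda$ choose inaccessibles
\[ |X_\alpha|<\kappa_0(\alpha)<\kappa_1(\alpha)<\cdots<\Lambda. \]
An $\infty$-groupoid is \emph{$\kappa$-small} if it is presented by a simplicial
set with fewer than $\kappa$ simplices.

\begin{definition}
A sheaf $F$ on an open set $V\subseteq X$ is \emph{$i$-small} if $F(V')$ is
$\kappa_i(\alpha)$-small for all $\alpha<\Lambda$ and all open
$V'\subseteq V\cap X_\alpha$.
\end{definition}

\begin{lemma}\label{lem:small}
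Being $i$-small defines a predicate $\sml_i$ on each $\VV_j$. Its values are
modal propositions, and it implies $\sml_{i+1}$. The $i$-small types include
$\Prop$ and all propositions, and they are closed under the basic type formers,
countable coproducts, pushouts and W-types. The type $\Sigma_{A:\VV_i}\sml_i(A)$
is $(i+1)$-small.
\end{lemma}
\begin{proof}
Smallness depends only on the restriction of a sheaf to $Q$, which will make the
predicate modal. Everything else can be checked for one $\alpha$ at a time, where
we need the standard properties of sheaves with $\kappa$-small values,
$\kappa=\kappa_i(\alpha)$, on a space with fewer than $\kappa$ open sets
(cf.~\cite[Sect.~6.1.6]{lurie}). We recall the reasons.

The value of a sheaf on a union of open sets is a $\kappa$-small limit of its
values on their open subsets, so the property is local. The sheaf $\Prop$ has
$\kappa$-small values. The values of a dependent sum, dependent product or
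identity type are $\kappa$-small colimits or limits of the given values. The same
holds for coproducts and pushouts before sheafification. Sheafification can be
carried out among the sets of rank less than $\kappa$, as these form a
Grothendieck universe that contains a copy of $X_\alpha$. An M-type is a
countable limit of types built from $\Sigma$ and $\Pi$, and a W-type is a subtype
of an M-type (see the proof of Lemma~\ref{lem:W}).

Finally, for $V\subseteq X_\alpha$, the sections of $\Sigma_{A:\VV_i}\sml_i(A)$
over $V$ form a union of components of the $\infty$-groupoid of sheaves on $V$
with $\kappa$-small values. This has size at most $\kappa$, so it is
$\kappa_{i+1}(\alpha)$-small. \qed
\end{proof}

\subsection{Pushouts and W-Types}

The following lemma is the only place where the tree property is used. It is a
homotopical form of the familiar exactness of inverse limits of weakly compact
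length. A \emph{tower} is a diagram indexed by $\Lambda^{\mathrm{op}}$ whose
values are $\Lambda$-small.

\begin{lemma}\label{lem:tower}
The limit functor on towers of $\infty$-groupoids preserves countable
coproducts, pushouts and sequential colimits.
\end{lemma}
\begin{proof}
First consider the limit functor $\ell$ on towers of sets. It preserves finite
limits, and it preserves countable coproducts because $\Lambda$ is connected. It
also preserves surjections. Indeed, let $F\to G$ be levelwise surjective and let
$y\in\ell(G)$. The fibres over the components $y_\alpha$ are the levels of a tree
of height $\Lambda$, and a cofinal branch is a preimage of $y$. It follows that
$\ell$ preserves images, composites of relations and countable unions. Hence it
preserves the equivalence relation generated by a relation, as well as the
quotient by it. So $\ell$ preserves all countable colimits.

Now apply $\ell$ degreewise to towers of simplicial sets. It preserves Kan
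complexes and trivial fibrations, as these are defined by the surjectivity of
maps between finite limits. It commutes with mapping path spaces and with
$\mathrm{Ex}^\infty$, which in each degree are built from finite limits and
countable colimits. A map $f$ is a weak equivalence exactly if the projection
from the mapping path space of $\mathrm{Ex}^\infty f$ to the codomain is a
trivial fibration. Thus $\ell$ takes levelwise weak equivalences to weak
equivalences.

Every tower of simplicial sets has a Reedy fibrant replacement that is again a
tower, and every tower of $\infty$-groupoids, or span of such towers, is
presented by a strict diagram with $\Lambda$-small values. Both are constructed
by recursion on the index, using minimal fibrations as matching maps in the
second case. Each matching object is a limit of fewer than $\Lambda$ earlier
values, so it is $\Lambda$-small by inaccessibility. Consequently $\ell$ computes
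the homotopy limit of every tower. It commutes with countable coproducts and
double mapping cylinders, which proves the first two claims. Sequential colimits
are built from countable coproducts and pushouts. \qed
\end{proof}

\begin{lemma}\label{lem:colimits}
The sheaves on an open set $V$ that are $i$-small and modal are closed under
countable coproducts and pushouts. In particular, they include $\zero$ and $\N$.
\end{lemma}
\begin{proof}
Let $F$ be $i$-small, and let $x=(l,\F)\in V$ with $l\in\{\infty,\infty'\}$.
Choose a decreasing base $(C_k)$ of $\F$ with $N(l,\F,C_0)\subseteq V$. The set
$N(l,\F,C_k)\cap Q$ is the increasing union of the sets
$N(\alpha,\F,C_k)\subseteq X_{\alpha+1}$ for $\alpha<\Lambda$. The sheaf
condition and Lemma~\ref{lem:tower} give equivalences, natural in $F$:
\[
(F^Q)_x\simeq\colim_k\lim_\alpha F(N(\alpha,\F,C_k))
\simeq\lim_\alpha\colim_kF(N(\alpha,\F,C_k))
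\simeq\lim_\alpha F_{(\alpha,\F)}.
\]
The map $F\to F^Q$ is always an equivalence at the points of $Q$. Hence $F$ is
modal exactly if $F_x\to\lim_\alpha F_{(\alpha,\F)}$ is an equivalence for every
$x$ as above. On $i$-small sheaves both sides preserve countable coproducts and
pushouts, the right-hand side by Lemma~\ref{lem:tower}. \qed
\end{proof}

Like $\Si$, a W-type is a least fixed point. It nevertheless behaves
differently, because its well-foundedness can be tested at the point $g$.

\begin{lemma}\label{lem:W}
If $A$ is modal and $B$ is any family over $A$, then the W-type
$W=\mathsf W_{a:A}B(a)$ is modal.
\end{lemma}
\begin{proof}
The corresponding M-type $M$ is the limit of the iterates of
$Z\mapsto\Sigma_{a:A}(B(a)\to Z)$ on $\one$~\cite{acs}, so it is modal. The
canonical map $W\to M$ is an embedding. To see this, note that the fibre over a
tree is the product of the fibres over its immediate subtrees, so by induction
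the fibre over the image of any $w:W$ is contractible. We therefore regard $W$ as
a subtype of $M$. A tree lies in $W$ exactly if all its immediate subtrees do. It
remains to show that $Q\to(t\in W)$ implies $t\in W$.

All isolated points belong to $Q$. It is thus enough to prove that a section
$t\in M(V)$ lies in $W$ if it does so at every isolated point of $V$. If
$g\notin V$, then all points of $V$ are isolated and we are done. Otherwise
$t_g\in W_g$. The set $\{g\}$ is open, so $W_g$ is the W-type of $A_g$ and $B_g$
in $\infty$-groupoids. We use induction on $t_g$, for all $V$ and $t$ at once.

Let $V'\subseteq V$ be open, and let $b$ be a section over $V'$ of the arity of
the root of $t$. The subtree $t(b)\in M(V')$ lies in $W$ at all isolated points
of $V'$. If $g\notin V'$, then it lies in $W$. If $g\in V'$, then $t(b)_g$ is an
immediate subtree of $t_g$, and $t(b)$ lies in $W$ by the inductive hypothesis.
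So the statement that all immediate subtrees of $t$ lie in $W$ holds on $V$, and
$t\in W(V)$. \qed
\end{proof}

\subsection{The Universes}

The lemmas above suffice to refute the existence of an algebra that eliminates
into all universes. We want to refute initiality even among the algebras of a
single universe. To do so we let this universe contain $\Si$ over $R$, while
keeping it modal near the points outside $R$. This is the purpose of the level
$\infty'$, and it requires one more lemma.

\begin{lemma}\label{lem:constant}
Let $A$ be modal, and let $\varphi:A\to\Prop$ satisfy $Q\to\varphi(a)$ for all
$a$. If $\Pi_{a:A}(R\vee\varphi(a))$, then $R\vee\Pi_{a:A}\varphi(a)$.
\end{lemma}
\begin{proof}
Assume that the hypotheses hold on $V$. The conclusion is clear at the points of
$R$. Any other point of $V$ has a neighbourhood $N=N(\infty',\F,C)\subseteq V$.
We show that $\varphi$ holds for every germ of $A$ at every $y\in N$.

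For $y\in Q$, and for $y\notin R$, this follows from the hypotheses. In the
remaining case $y=(\infty,\G)$ with $C\in\G$, and then $y'=(\infty',\G)$ is in
$N$ as well. For $C'\in\G$ the sets
$N(\infty,\G,C')\subseteq N(\infty',\G,C')$ have the same intersection with $Q$.
Since $A$ is modal, every germ at $y$ is represented by a section $a$ defined
near $y'$. We have $y'\notin R$, so $\varphi(a)$ holds on a neighbourhood of
$y'$, and every such neighbourhood contains~$y$. \qed
\end{proof}

Fix a natural number $n$, and define
\[
\UU_i:\equiv
\begin{cases}
\Sigma_{A:\VV_i}\ \sml_i(A)\times\mdl(A), & \text{if } i<n,\\
\Sigma_{A:\VV_n}\ \sml_n(A)\times(R\vee\mdl(A)), & \text{if } i=n,\\
\VV_i, & \text{if } i>n.
\end{cases}
\]
In the first two cases a code is decoded through its first component.

\begin{lemma}\label{lem:model}
With these universes, sheaves on $X$ form a model of $\T+\Dom$.
\end{lemma}
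\begin{proof}
The interpretation of the type formers is unchanged, so they eliminate into all
universes, and $\Dom$ holds by Corollary~\ref{cor:dom}. Each $\UU_i$ is a subtype
of a univalent universe and hence univalent. We have to check that the defining
predicates are preserved by the type formers. For smallness this is
Lemma~\ref{lem:small}.

Let $i<n$. Modality is preserved by $\Pi$, $\Sigma$, $=$ and $\one$ for general
reasons. The types $\zero$ and $\N$, sums and pushouts are covered by
Lemma~\ref{lem:colimits}, and W-types by Lemma~\ref{lem:W}.

Let $i=n$. Given finitely many types in $\UU_n$, either $R$ holds, in which case
there is nothing to show, or all of them are modal, in which case we argue as
before. This covers every type former except $\Pi$ and $\Sigma$. For these, let
$A:\UU_n$ and $B:A\to\UU_n$. We can assume that $A$ is modal.
Lemma~\ref{lem:constant}, applied to $\varphi(a):\equiv\mdl(B(a))$, shows that
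either $R$ holds or all $B(a)$ are modal. In the second case the dependent
product and sum are modal.

The predicate that defines $\UU_i$ implies the one that defines $\UU_{i+1}$, so
types can be lifted. It remains to find a code for $\UU_i$ in $\UU_{i+1}$. There
is one in $\VV_{i+1}$, which is enough if $i\ge n$. If $i<n$, then $\UU_i$ is
$(i+1)$-small by Lemma~\ref{lem:small}. It is modal because it is the sum of the
modal propositions $\sml_i(A)$ over the type of modal types in~$\VV_i$. \qed
\end{proof}

We can now prove the main result. A partiality algebra is \emph{in} $\UU_n$ if
its carrier and the values of its order relation are.

\begin{theorem}\label{thm:main}
Assume that there are a weakly compact cardinal and unboundedly many
inaccessibles. For every $n$, the theory $\T+\Dom$ does not prove that the
category of partiality algebras over $\one$ in $\UU_n$ has an initial object.
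\end{theorem}
\begin{proof}
Suppose that it does, and consider the model of Lemma~\ref{lem:model}. Pick
$\F\in\Phi$. On some neighbourhood $V$ of $(\infty',\F)$ there is an initial
algebra $Z$ in $\UU_n$. The proposition $R\vee\mdl(Z)$ holds on $V$ and
$(\infty',\F)\notin R$, so after shrinking $V$ we can assume that $Z$ is modal.

The algebra $\Si$ is a subtype of $\Prop$ and its order is propositional, so both
are $n$-small. Over $V\cap R$ it is therefore an algebra in $\UU_n$. By
Lemma~\ref{lem:resizing} it is initial, so $Z\simeq\Si$ over $V\cap R$. Thus
$\Si$ is modal on $V\cap R$. This set is a neighbourhood of $(\infty,\F)$, which
contradicts Lemma~\ref{lem:notmodal}. \qed
\end{proof}

A free pointed $\omega$-cpo on $\one$ is the same thing as an initial partiality
algebra over $\one$. So the adjunction that Altenkirch et al.\ derive from their
QIIT~\cite[Sect.~3.2]{adk} is not available without it:

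\begin{corollary}
Under the same assumptions, $\T+\Dom$ does not prove, for any $n$, that the
forgetful functor from pointed $\omega$-cpos in $\UU_n$ to sets in $\UU_n$ has a
left adjoint. Adding the partiality QIIT to $\T+\Dom$, or to $\T$, is not a
conservative extension. \qed
\end{corollary}

\section{Discussion and Further Work}\label{sec:discussion}

The partiality monad can be constructed from countable choice, from excluded
middle, or from propositional resizing. We have seen that it cannot be
constructed from universes, W-types and pushouts alone, even if the quotiented
delay monad is assumed to be a monad. The result applies to every theory that
can be interpreted in $\T$. For instance, one can replace univalence and pushouts
with propositional extensionality and set quotients, as in~\cite{adk}.

Theorem~\ref{thm:main} has two limitations. First, we do not know whether the
weakly compact cardinal can be removed. The statement about closure ordinals in
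Theorem~\ref{thm:ordinals} needs no large cardinals. Second, we have treated
universes without equations between codes, and W-types and pushouts with
propositional computation rules. A version with further judgmental equalities
would need a stricter presentation of the sheaf model.

The Cauchy reals of homotopy type theory are another higher inductive-inductive
type that was introduced to avoid countable choice. It would be interesting to
know whether the number of Cauchy completions needed to reach them from the
rationals can be any ordinal, and whether they too are undefinable in~$\T$.

\end{document}
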